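\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wM}{\widehat M}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{A soul theorem for Zoll manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Riemannian manifold is Zoll with boundary if the geodesics normal to its boundary are normal again when they first come back. Such a manifold need not be a metric tube, and the midpoints of these geodesics may form a singular front. We show that it still has a soul in the sense of surgery theory. If the boundary is connected, the dimension is $n$ and the Morse index is $k$, then the manifold is a Poincar\'e complex of dimension $m=n-k-1$ whose periodic total surgery obstruction vanishes. For $m\ge6$ and any fundamental group, it is homotopy equivalent to a closed homology $m$-manifold whenever $k$ is even, and in several further cases. In the simply connected case, for even $k\ge2$, it is a regular neighborhood of a closed PL submanifold. The main step is the construction of a Verdier self-dual sheaf from the midpoint front.
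\end{abstract}

\maketitle

\section{Introduction}

Zoll's surfaces \cite{Zoll} show that a metric can have all its geodesics closed and of one length without being symmetric. The topology is much less flexible. By Bott and Samelson \cite{Bott,Samelson}, if all geodesics from one point are simple loops of one length, then the manifold has the cohomology ring of a compact rank one symmetric space. The difficulty is to pass from information of this kind to a statement about manifolds. This can be done when the geodesics minimize up to their midpoints, since the midpoints then form a submanifold \cite[Chapter 5]{Besse}. Without minimality the classification up to diffeomorphism is a long-standing question, see \cite{COS}. For the analogous problem on Zoll families of hypersurfaces, see \cite{Lange,Martins}.

Longa, Piccione and Santos \cite{LPS} introduced a relative version of these notions. A compact connected Riemannian $n$-manifold $(M,g)$ is \emph{Zoll with boundary} if every geodesic leaving $\partial M$ orthogonally comes back to $\partial M$, and is orthogonal to it at the first return. They show that these \emph{free boundary geodesics} have a common length $2L$ and a common Morse index $k$, which is their number of focal points \cite[Sections 2 and 3]{LPS}. A thin tube around a closed submanifold of codimension $k+1$ is an example. The central question is whether every example with connected boundary has such a core, or \emph{soul}.

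It is asserted in \cite[Theorem 1.1(i)]{LPS} that the midpoints of the free boundary geodesics form a smooth soul, and that $M$ is a metric tube around it. This is not correct. For $0<\varepsilon<1/8$, the plane convex body with support function $1+\varepsilon\cos3\theta$ has constant width, so it is Zoll with boundary. Its midpoints trace a curve with three cusps. The step that fails is the claim, in \cite[Section 4.2]{LPS}, that free boundary geodesics minimize the distance to $\partial M$ up to their midpoints. We use nothing from that paper beyond its Sections 2 and 3.

A soul must therefore be found in another way. Throughout, we put
\[
m=n-k-1 .
\]
The argument of Bott and Samelson shows that the inclusion $\partial M\to M$ has homotopy fiber $S^k$, so that $M$ is a Poincar\'e complex of dimension $m$ (Proposition~\ref{prop:fiber}). A Poincar\'e complex can be far from any manifold. Our main result is that this does not happen here. Recall that a \emph{closed homology $m$-manifold} is a compact finite-dimensional ANR with the local homology of $\R^m$.

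\begin{theorem}\label{thm:soul}
Let $(M,g)$ be a Zoll manifold with connected boundary and index $k$, with $m\ge6$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $k$ is even;
\item[(ii)] $k=1$;
\item[(iii)] $k\ge m$;
\item[(iv)] $H_m(M;\Z)\ne0$ and $H_*(M;\Z)$ has no odd torsion.
\end{itemize}
Then $M$ is homotopy equivalent to a closed homology $m$-manifold.
\end{theorem}

There is no assumption on the curvature, the focal set or the fundamental group. Two obstructions have to be removed. The first is Ranicki's periodic total surgery obstruction $\bar s$, which measures the failure of Poincar\'e duality to be local \cite{Ranicki}. It vanishes in all cases.

\begin{theorem}\label{thm:tso}
Every Zoll manifold $M$ with connected boundary, regarded as a Poincar\'e complex of dimension $m$, satisfies $\bar s(M)=0$.
\end{theorem}

The second is the obstruction to a bundle structure on the Spivak normal fibration.

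\begin{theorem}\label{thm:spivak}
Let $M$ be a Zoll manifold with connected boundary. In cases {\rm(i)}, {\rm(ii)} and {\rm(iii)}, the Spivak fibration of the Poincar\'e complex $M$ reduces to a vector bundle. In case {\rm(iv)} it reduces to a topological bundle.
\end{theorem}

For simply connected manifolds we obtain an embedded soul.

\begin{theorem}\label{thm:embedded}
Let $M$ be a simply connected Zoll manifold with connected boundary, with $k\ge2$ and $m\ge5$.
\begin{itemize}
\item[(a)] If $k$ is even or $k\ge m$, then $M$ is a regular neighborhood of a closed PL submanifold $S$ of dimension $m$. In particular, $M\setminus S$ is PL homeomorphic to $\partial M\times[0,1)$.
\item[(b)] If $k\ge m$ and $m$ is odd, then $M$ is diffeomorphic to the disk bundle of a vector bundle over a closed smooth $m$-manifold.
\end{itemize}
\end{theorem}

Every such disk bundle carries a Zoll metric, so (b) is a classification in its range. Neither Theorem~\ref{thm:tso} nor Theorem~\ref{thm:spivak} is a consequence of the Bott--Samelson condition.

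\begin{proposition}\label{prop:examples}
For every $n\ge11$ there are compact smooth domains $M_1,M_2\subset\R^n$ that carry no Zoll metric, although
\begin{itemize}
\item[(a)] $M_1$ is simply connected and $\partial M_1\to M_1$ has homotopy fiber $S^{n-6}$;
\item[(b)] $(M_2,\partial M_2)$ is homotopy equivalent to the disk and sphere bundle pair of a vector bundle.
\end{itemize}
\end{proposition}

These results fall short of a smooth soul in general. We do not know whether the homology manifold in Theorem~\ref{thm:soul} can always be taken to be a manifold. Outside cases (i)--(iv) we prove only Theorem~\ref{thm:tso}.

The idea behind Theorem~\ref{thm:tso} is the following. The geodesic flow carries the inward conormal bundle of $\partial M$ to the outward one, and the Legendrian reached halfway is invariant under the antipodal map. We move the constant sheaf on $M$ along this isotopy, using the theorem of Guillermou, Kashiwara and Schapira \cite{GKS}. Halfway it becomes Verdier self-dual, while its cohomology has not changed. It thus plays the role of the constant sheaf on the missing soul.

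The use of self-dual sheaves as cycles in $L$-theory goes back to Cappell, Shaneson and Weinberger \cite{CSW}, see also \cite{Woolf}. The observation that controls the prime $2$ comes from Weiss's visible $L$-theory \cite{Weiss}. The homology manifold is supplied by the theorem of Bryant, Ferry, Mio and Weinberger \cite{BFMW}.

Section~\ref{sec:morse} contains the Morse theory. Cases (i)--(iii) of Theorem~\ref{thm:spivak} are proved in Section~\ref{sec:spivak}. The sheaf is constructed in Section~\ref{sec:sheaf}, and Theorem~\ref{thm:tso} is proved in Section~\ref{sec:tso}. Section~\ref{sec:souls} completes the proofs of Theorems~\ref{thm:soul}, \ref{thm:spivak} and~\ref{thm:embedded}. Proposition~\ref{prop:examples} is proved in Section~\ref{sec:examples}.

\section{Morse theory of free boundary geodesics}\label{sec:morse}

Until Section~\ref{sec:examples}, $(M,g)$ is Zoll with connected boundary. Near $\partial M$ we have $g=dr^2+g_r$, where $-r$ is the distance to the boundary. Extend $g_r$ smoothly to $r\ge0$, independently of $r$ for large $r$. This gives a complete manifold
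\[
\wM=M\cup\big(\partial M\times[0,\infty)\big),
\]
which deformation retracts onto $M$. For $p\in\partial M$, let $\gamma_p\colon\R\to\wM$ be the unit speed geodesic with $\gamma_p(0)=p$ that enters $M$ orthogonally. It meets $\partial M$ only at the times $0$ and $2L$.

Put $\mathcal I(p)=\gamma_p(2L)$. Then
\begin{equation}\label{eq:reverse}
\gamma_{\mathcal I(p)}(t)=\gamma_p(2L-t).
\end{equation}
Hence $\mathcal I$ is a smooth involution. It is free, since $\mathcal I(p)=p$ would give $\gamma_p'(L)=0$. Let $P=\partial M/\mathcal I$, and define the \emph{midpoint map}
\[
c\colon P\to M,\qquad c([p])=\gamma_p(L).
\]
Let $\xi$ be the fibration over $M$ associated with the inclusion $\partial M\to M$.

We work with spaces of $H^1$ paths $[0,1]\to\wM$ whose endpoints lie on compact submanifolds. The energy satisfies the Palais--Smale condition on these spaces \cite{Grove}.

\begin{proposition}\label{prop:fiber}
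The fiber of $\xi$ is homotopy equivalent to $S^k$. The space $M$ is a finite Poincar\'e complex of dimension $m$. Its Spivak fibration is $\nu_M\oplus\xi$, where $\nu_M$ is the stable normal bundle of the manifold $M$.
\end{proposition}

\begin{proof}
The fiber over $p\in\partial M$ is homotopy equivalent to the space $\Omega_p$ of paths from $\partial M$ to $p$. The energy has two critical points on $\Omega_p$. One is the constant path, a nondegenerate minimum. The other is the free boundary geodesic ending at $p$. Its endpoint is not focal, because $\mathcal I$ is a diffeomorphism. So it is nondegenerate, and its index is its number $k$ of focal points. Thus $\Omega_p\simeq S^k$.

Let $o_\xi$ and $o_M$ be the orientation systems of $\xi$ and $TM$. For every local system $A$, the Thom isomorphism and Lefschetz duality give
\[
H^j(M;A)\cong H^{j+k+1}(M,\partial M;A\otimes o_\xi)\cong H_{m-j}(M;A\otimes o_\xi\otimes o_M).
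\]
The composite is the cap product with a fixed class, which is Poincar\'e duality in dimension $m$. The Thom space of $\nu_M\oplus\xi$ is $\mathrm{Th}(\nu_M)/\mathrm{Th}(\nu_M|_{\partial M})$. Its top homology class is spherical by the Pontryagin--Thom construction, and this characterizes the Spivak fibration \cite{WallPC}.
\end{proof}

\begin{proposition}\label{prop:linear}
If $k\ge2$, then $c^*\xi$ is fiber homotopy equivalent to the sphere bundle of a vector bundle of rank $k+1$ over $P$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the space of paths with both endpoints on $\partial M$, and let $R$ be the reversal of paths. The critical set of the energy has two components. One is the manifold $C_0$ of constant paths, which is fixed by $R$. The other is the manifold $C_1\cong\partial M$ of free boundary geodesics, on which $R$ acts as $\mathcal I$. By \cite[Section 3]{LPS}, the points of $C_1$ have nullity $n-1$ and index $k$. So $C_1$ is a nondegenerate critical manifold, and its negative bundle $N$ is an $R$-equivariant bundle of rank $k$.

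The sublevel sets below $C_1$ deformation retract equivariantly onto $C_0$. Equivariant Morse theory \cite{Wasserman} therefore gives an $R$-equivariant map of pairs
\[
\sigma\colon(DN,SN)\to(\mathcal C,C_0),
\]
equal to the inclusion of $C_1$ on the zero section, such that $C_0\cup_\sigma DN\to\mathcal C$ is a homotopy equivalence. Here $DN$ and $SN$ are the disk and sphere bundles.

Consider the evaluation
\[
e\colon DN\times[0,1]\to\wM,\qquad e(v,s)=\sigma(v)(s).
\]
It sends the whole boundary of $DN\times[0,1]$ into $\partial M$, and it is invariant under the free involution $(v,s)\mapsto(Rv,1-s)$. The quotient by this involution is the disk bundle of $W=(N/R)\oplus\ell$ over $P$, where $\ell$ is the line bundle of the double cover $\partial M\to P$. We obtain a map of pairs $(DW,SW)\to(\wM,\partial M)$ that restricts to $c$ on the zero section. This is the same as a fiberwise map $SW\to c^*\xi$.

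It remains to see that this map has degree $\pm1$ on a fiber. The endpoint map $\mathcal C\to\partial M$ is a fibration with fiber $\Omega_p$ and section $C_0$. Hence evaluation induces isomorphisms
\[
\pi_k(\mathcal C,C_0)\cong\pi_k(\Omega_p)\cong\pi_{k+1}(\wM,\partial M)\cong\Z .
\]
Since $C_1$ is connected, $C_0\cup_\sigma DN$ is obtained from $C_0$ by attaching one $k$-cell, a fiber of $DN$, and cells of higher dimension. So the $\pi_1(C_0)$-translates of this fiber generate $\pi_k(\mathcal C,C_0)\cong\Z$. These translates agree up to sign, and the fiber is therefore a generator. Its image under evaluation is the class of a fiber of $DW$, as required.
\end{proof}

\section{The midpoint map and the Spivak fibration}\label{sec:spivak}

For a tube, $c$ is the projection of a projective bundle onto the soul. The next lemma shows that this remains true up to homotopy.

\begin{lemma}\label{lem:rp}
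If $k\ge2$, then the homotopy fiber $\Phi$ of $c$ is homotopy equivalent to $\RP^k$.
\end{lemma}

\begin{proof}
The composite $\partial M\to P\to M$ is homotopic to the inclusion, along the geodesics. So the double cover of $\Phi$ induced from $\partial M\to P$ is homotopy equivalent to $S^k$, and there is a fibration $S^k\to\Phi\to\RP^\infty$.

The class $z\in H^1(\Phi;\F_2)$ of this cover comes from the compact manifold $P$, so it is nilpotent. By the Gysin sequence, the mod $2$ Euler class of the fibration is nonzero, and $H^*(\Phi;\F_2)=\F_2[z]/(z^{k+1})$.

Since the fiber is $(k-1)$-connected, the inclusion $\RP^k\subset\RP^\infty$ lifts to a map $h\colon\RP^k\to\Phi$. It is an isomorphism on mod $2$ cohomology. By the exact sequences of the two double covers, so is its lift $\tilde h\colon S^k\to\widetilde\Phi\simeq S^k$. Thus $\tilde h$ has odd degree. Being equivariant and of nonzero degree, it shows that the two deck transformations have the same degree. Consequently, changing $h$ on the top cell by $a\in\pi_k(\Phi)\cong\Z$ changes $\deg\tilde h$ by $\pm2a$. We may arrange that $\deg\tilde h=1$, and then $h$ is a homotopy equivalence.
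\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spivak} in cases {\rm(i)--(iii)}]
By Proposition~\ref{prop:fiber}, it suffices to show that $\xi$ is stably a linear sphere bundle. If $k\le1$ this is automatic, because $O(k+1)$ is a deformation retract of the space of homotopy equivalences of $S^k$. Assume $k\ge2$.

The obstruction is a class $\omega\in[M,B(G/O)]$. Since $B(G/O)$ is an infinite loop space \cite{BV}, this set is the value on $M$ of a generalized cohomology theory. By Proposition~\ref{prop:linear}, $c^*\omega=0$.

Suppose that $k$ is even. By Lemma~\ref{lem:rp}, the fiber of $c$ has the homotopy type of a finite complex with Euler characteristic $1$. The Becker--Gottlieb transfer \cite{BG} is then a stable map $\tau\colon\Sigma^\infty M_+\to\Sigma^\infty P_+$ such that $c\circ\tau$ induces the identity on integral homology. So $c\circ\tau$ is a stable equivalence, $c^*$ is injective in every cohomology theory, and $\omega=0$.

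Suppose that $k\ge m$. By Poincar\'e duality, the cohomology of $M$ with any local coefficients vanishes above degree $m$. Hence the $S^k$-fibration $\xi$ has a section. The identity of $M$ then factors up to homotopy through $\partial M$, and so through $c$. Again $c^*$ is injective and $\omega=0$.
\end{proof}

\section{A self-dual sheaf on the midpoint front}\label{sec:sheaf}

By a sheaf we mean an object of the (locally) bounded derived category of sheaves of abelian groups. All functors are derived, and $SS$ denotes the microsupport \cite{KS}. We fix a real analytic structure on $\wM$ in which $\partial M$ is analytic. Legendrian submanifolds of the cosphere bundle $S^*\wM$ are identified with the cones over them, and $a$ denotes the antipodal map of $S^*\wM$.

\begin{lemma}\label{lem:isotopy}
There is a Legendrian isotopy $(\Lambda_t)_{t\in\R}$ in $S^*\wM$, lying over $M$, such that:
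\begin{itemize}
\item[(a)] $\Lambda_{-1}$ is the inward conormal bundle of $\partial M$, and $\Lambda_{-t}=a(\Lambda_t)$ for all $t$;
\item[(b)] the isotopy is stationary near $t=0$ and for $|t|\ge1/2$;
\item[(c)] $\Lambda_0$ is real analytic.
\end{itemize}
\end{lemma}

\begin{proof}
The geodesic flow for time $L$ carries the inward conormal bundle to a Legendrian $\Lambda$ lying over the interior of $M$. By \eqref{eq:reverse}, $a(\Lambda)=\Lambda$.

We approximate $\Lambda$ by an invariant analytic Legendrian. Let $\alpha$ be an analytic contact form with $a^*\alpha=-\alpha$. Approximating $\Lambda/a$ inside $S^*\wM/a$, we find an invariant analytic submanifold $\Lambda'$ that is $C^\infty$-close to $\Lambda$. Let $\beta$ be the pullback of $\alpha|_{\Lambda'}$ by the nearest point retraction of an invariant analytic metric, on a neighborhood of fixed size. Then $\beta$ is analytic and small, $a^*\beta=-\beta$, and $\Lambda'$ is Legendrian for $\alpha-\beta$. Gray's vector field for the contact forms $\alpha-s\beta$, $0\le s\le1$, is analytic, small and $a$-invariant. Its backward flow carries $\Lambda'$ to an invariant analytic Legendrian $\Lambda_0$ for $\alpha$ that is $C^1$-close to $\Lambda$.

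Close Legendrians are joined by a small Legendrian isotopy. Concatenate the geodesic flow with such an isotopy from $\Lambda$ to $\Lambda_0$, and reparametrize by $t\le0$ so that (b) holds. For $t\ge0$ put $\Lambda_t=a(\Lambda_{-t})$.
\end{proof}

Parametrize $\Lambda_t$ by $q\mapsto(x_t(q),\eta_t(q))$, and let
\[
\mathbf\Lambda=\big\{\big(x_t,\,t;\ \lambda\eta_t,\,-\lambda\eta_t(\partial_tx_t)\big):\lambda>0\big\}\subset T^*(\wM\times\R)
\]
be the trace of the isotopy. It is a connected smooth conic Lagrangian. The isotopy extends to a compactly supported contact isotopy, so the following result applies.

\begin{theorem}[{\cite[Proposition 3.12]{GKS}}]\label{thm:gks}
For each $t$, restriction to $\wM\times\{t\}$ is an equivalence from the category of sheaves whose microsupport lies in $\mathbf\Lambda$ and the zero section, to the category of sheaves whose microsupport lies in $\Lambda_t$ and the zero section.
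\end{theorem}

Let $\mathbb D$ denote Verdier duality.

\begin{proposition}\label{prop:sheaf}
There are a sheaf $F$ on $M$, a morphism $u\colon\Z_M\to F$, a rank one local system $o$ and an integer $m'$ with the following properties.
\begin{itemize}
\item[(a)] For every local system $A$, the map $u$ induces an isomorphism $H^*(M;A)\to H^*(M;F\otimes A)$.
\item[(b)] $\Ext^j(F,F)=0$ for $j<0$, and $\Ext^0(F,F)=\Z$.
\item[(c)] There is an isomorphism $\theta\colon F\to\mathbb DF\otimes o[-m']$.
\item[(d)] $F$ is constructible for a finite triangulation of $M$, and its stalks are perfect complexes.
\end{itemize}
\end{proposition}

\begin{proof}
Away from the zero section, the microsupport of the constant sheaf $\Z_M$ on the closed subset $M\subset\wM$ is $\Lambda_{-1}$. Let $\mathbf F$ be its extension to $\wM\times\R$ given by Theorem~\ref{thm:gks}, let $F_t$ be the restriction at time $t$, and put $F=F_0$. Outside $M\times\R$, the sheaf $\mathbf F$ is locally constant and vanishes at $t=-1$. So it is supported in $M\times\R$.

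Near $t=0$ and $t=\pm1$, the covectors of $\mathbf\Lambda$ have no $dt$ component. There $\mathbf F$ is pulled back from $\wM$ \cite[Proposition 5.4.5]{KS}. The sheaf $\Z_M$ is simple along $\Lambda_{-1}$, that is, its microlocal stalks are shifts of $\Z$. Since $\mathbf\Lambda$ is smooth and connected, $\mathbf F$ is simple along $\mathbf\Lambda$ \cite[Section 7.5]{KS}. Hence $F_0$ and $F_1$ are simple.

\smallskip
(a) We have $SS(\mathbf F\otimes A)\subset SS(\mathbf F)$, and this set contains no nonzero multiple of $dt$. The projection to $\R$ is proper on the support. So the direct image of $\mathbf F\otimes A$ on $\R$ is constant \cite[Propositions 5.4.4 and 5.4.5]{KS}, and the restriction
\[
H^*(\wM\times\R;\mathbf F\otimes A)\to H^*(\wM;F_t\otimes A)
\]
is an isomorphism for each $t$. Taking $A=\Z$, the section $1$ of $F_{-1}$ extends to a morphism $\Z_{\wM\times\R}\to\mathbf F$. This morphism induces an isomorphism on cohomology with coefficients in $A$ at $t=-1$, and hence at every $t$. Let $u$ be its restriction to $M\times\{0\}$.

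\smallskip
(b) By Theorem~\ref{thm:gks}, $\Ext^j(F,F)\cong\Ext^j(\Z_M,\Z_M)=H^j(M;\Z)$.

\smallskip
(c) The microsupport of $F_1$ lies in the outward conormal bundle and the zero section. So $F_1$ is locally constant in the interior of $M$. Moreover, its stalks on $\partial M$ equal the nearby stalks outside $M$, which are zero. Since $F_1$ is simple, $F_1=j_!\,o_1[d]$, where $j$ is the inclusion of the interior, $o_1$ is a rank one local system, and $d\in\Z$. Put $o=o_1\otimes o_M$, extended to $\wM$, and $m'=n-d$. Then
\[
\mathbb DF_1\cong\Z_M\otimes o[m'].
\]

Let $\varrho(x,t)=(x,-t)$, and set $\mathbf G=\varrho^{-1}\mathbb D\mathbf F\otimes o[-m'-1]$. Duality changes the sign of the microsupport \cite[Proposition 5.4.14]{KS}. By Lemma~\ref{lem:isotopy}(a), the negative of $\mathbf\Lambda$ is carried back to $\mathbf\Lambda$ by $\varrho$. So $SS(\mathbf G)$ lies in $\mathbf\Lambda$ and the zero section.

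For $t=0,\pm1$, the sheaf $\mathbf F$ is pulled back from $\wM$ near time $-t$, and therefore $G_t\cong\mathbb DF_{-t}\otimes o[-m']$. In particular $G_{-1}\cong\Z_M=F_{-1}$. Theorem~\ref{thm:gks} gives $\mathbf F\cong\mathbf G$, and we restrict this isomorphism to $t=0$.

\smallskip
(d) Since $\Lambda_0$ is analytic, $F$ is weakly $\R$-constructible \cite[Theorem 8.4.2]{KS}. So its cohomology sheaves are constant on the open simplices of a finite triangulation of $M$.

Fix $x\in M$. Choose a smooth function $f$ on $\wM$ that equals $|y-x|^2$ in an analytic chart at $x$ and has no other critical point in $M$. To obtain one, start from a Morse function and push the other critical points out of $M$ along arcs. By the microlocal Bertini--Sard theorem \cite[Proposition 8.3.12]{KS}, the graph of $df$ misses $SS(F)$ over a punctured neighborhood of $x$. After a perturbation away from $x$, it meets the cone over $\Lambda_0$ transversally, in finitely many points.

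By the microlocal Morse lemma \cite[Proposition 5.4.17]{KS}, $R\Gamma(M;F)$ is a finite iterated extension of the complexes $(R\Gamma_{\{f\ge f(y)\}}F)_y$, where $y$ runs over $x$ and these points. For $y=x$ this complex is $F_x$. For the other points it is a shift of $\Z$, because $F$ is simple. By (a), $R\Gamma(M;F)$ is perfect. Hence $F_x$ is perfect.
\end{proof}

\section{The total surgery obstruction}\label{sec:tso}

We recall Ranicki's theory in the language of sheaves. Let $K$ be a finite connected simplicial complex with fundamental group $\pi$, and let $o$ be a rank one local system on it. We consider sheaves $X$ that are constructible for the triangulation and have perfect stalks $X_\sigma$. Put $DX=\mathbb DX\otimes o$ and
\[
B(X)=\RHom(X,DX)\simeq\hocolim_{\sigma\in K}\,\big(X_\sigma^*\otimes X_\sigma^*\otimes o_\sigma\big).
\]
The group $C_2$ acts on $B(X)$ by exchanging the factors. A \emph{symmetric} structure of dimension $m$ on $X$ is a class in $H_m(B(X)^{hC_2})$. A \emph{quadratic} structure is a class in $H_m(B(X)_{hC_2})$, and the norm map turns it into a symmetric one.

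Either kind of structure determines a morphism $X\to DX[-m]$. The structure is \emph{locally Poincar\'e} if this morphism is an isomorphism. A sheaf is \emph{acyclic} if its cohomology vanishes after tensoring with any local system. The structure is \emph{globally Poincar\'e} if the cone of $X\to DX[-m]$ is acyclic.

The passage from $X$ to the system $\sigma\mapsto X_\sigma^*$ identifies these notions with the corresponding ones for chain complexes in the category $\mathbb A(\Z,K)$ of \cite[Sections 4--9]{Ranicki}, compare \cite{Woolf}. Acyclic sheaves correspond to globally contractible complexes. The twisting by $o$ is treated in \cite[Appendix A]{Ranicki}, and we omit it from the notation for $L$-groups. Let $\LL$ be the periodic quadratic $L$-spectrum of $\Z$. We use the following facts.

\begin{itemize}
\item[(R1)] \cite[Sections 9 and 14]{Ranicki}. The functor $D$ preserves acyclic sheaves. The cobordism group $\overline{\mathbb S}_m(K)$ of acyclic, locally Poincar\'e quadratic complexes of dimension $m-1$ fits into an exact sequence
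\[
H_m(K;\LL)\xrightarrow{\ A\ }L_m(\Z\pi)\to\overline{\mathbb S}_m(K)\to H_{m-1}(K;\LL).
\]
\item[(R2)] \cite[Proposition 3.9]{Ranicki}. A globally Poincar\'e symmetric complex $(X,\varphi)$ of dimension $m$ has a boundary $\partial(X,\varphi)$. This is an acyclic, locally Poincar\'e symmetric complex of dimension $m-1$. Its class in the cobordism group of such complexes depends only on the globally Poincar\'e cobordism class of $(X,\varphi)$. It is zero if $(X,\varphi)$ is locally Poincar\'e.
\item[(R3)] \cite[Sections 16, 17 and 25]{Ranicki}. Let $K$ be a Poincar\'e complex of dimension $m$ with orientation system $o$. Its fundamental class determines a globally Poincar\'e symmetric structure $\Delta[K]$ on $\Z_K$. The periodic total surgery obstruction $\bar s(K)\in\overline{\mathbb S}_m(K)$ is represented by a quadratic refinement of $\partial(\Z_K,\Delta[K])$. Up to sign, it is the image of the surgery obstruction of any degree one normal map to $K$.
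\end{itemize}

A self-dual sheaf carries only a symmetric structure, whereas $\bar s$ is quadratic. The next lemma, whose idea is taken from \cite{Weiss}, shows that nothing is lost.

\begin{lemma}\label{lem:tate}
If $X$ is acyclic, then the norm map $B(X)_{hC_2}\to B(X)^{hC_2}$ is an equivalence. Consequently, an element of $\overline{\mathbb S}_m(K)$ vanishes if its symmetrization is null-cobordant among acyclic, locally Poincar\'e symmetric complexes.
\end{lemma}

\begin{proof}
The cone of the norm map is the Tate construction $B(X)^{tC_2}$, whose homology groups are killed by $2$. So it suffices to show that it vanishes after tensoring with $\F_2$. This operation commutes with the Tate construction and removes the twisting. With $V_\sigma=X_\sigma^*\otimes\F_2$, we have
\[
B(X)\otimes\F_2\simeq\hocolim_\sigma\,\big(V_\sigma\otimes_{\F_2}V_\sigma\big).
\]
The functor $T(V)=(V\otimes_{\F_2}V)^{tC_2}$ from complexes to spectra is exact, because the cross terms of $V\mapsto V\otimes V$ are induced from the trivial group. Both $T$ and the Tate construction therefore commute with finite homotopy colimits, and
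\[
B(X)^{tC_2}\otimes\F_2\simeq\hocolim_\sigma T(V_\sigma)\simeq T\big(\hocolim_\sigma V_\sigma\big).
\]
The complex $\hocolim_\sigma V_\sigma$ is dual to $R\Gamma(K;X\otimes\F_2)$, which is zero. This proves the first assertion.

By the five lemma, quadratic and symmetric structures also agree on pairs of acyclic sheaves. Being Poincar\'e depends only on the symmetrization. So a symmetric null-cobordism refines to a quadratic one with the given boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tso}]
Let $K$ be the triangulation of $M$, and let $F,u,o,m',\theta$ be as in Proposition~\ref{prop:sheaf}. Regard $\theta$ as an element of $H_{m'}(B(F))$, and put
\[
\mu=u^*\theta\in H_{m'}(B(\Z_K))=H_{m'}(M;o).
\]
The morphism $\Z_K\to D\Z_K[-m']$ defined by $\mu$ is the composite of $u$, $\theta$ and $Du[-m']$. The cone of $u$ is acyclic by Proposition~\ref{prop:sheaf}(a), and the cone of $Du$ is acyclic by (R1). So the cap product with $\mu$ is an isomorphism for all local coefficients. The dimension and the orientation system of a Poincar\'e complex are unique, and its fundamental class is unique up to sign. Hence $m'=m$, $o$ is the orientation system of the Poincar\'e complex $M$, and we may take $\mu=[K]$.

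By Proposition~\ref{prop:sheaf}(b) and (c), $H_j(B(F))$ vanishes for $j>m$, and $H_m(B(F))\cong\Z$ is generated by $\theta$. By Poincar\'e duality, $H_j(B(\Z_K))$ vanishes for $j>m$, and $H_m(B(\Z_K))\cong\Z$ is generated by $\mu$. For $X=F$ and for $X=\Z_K$, the homotopy fixed point spectral sequence thus gives
\begin{equation}\label{eq:fixed}
H_m\big(B(X)^{hC_2}\big)=H_m\big(B(X)\big)^{C_2}.
\end{equation}

The map $u^*\colon H_m(B(F))\to H_m(B(\Z_K))$ is an equivariant isomorphism. The action on its target is trivial, since exchanging the factors of $\Z\otimes\Z$ is the identity. So $\theta$ is invariant. By \eqref{eq:fixed}, it lifts uniquely to a symmetric structure $\vartheta$ on $F$, which is locally Poincar\'e. The symmetric structures $u^*\vartheta$ and $\Delta[K]$ on $\Z_K$ have the same underlying class $[K]$. By \eqref{eq:fixed} again, they are equal.

Since the cone of $u$ is acyclic, the graph of $u$ is a globally Poincar\'e cobordism between $(\Z_K,\Delta[K])$ and $(F,\vartheta)$. By (R2), $\partial(\Z_K,\Delta[K])$ is null-cobordant among acyclic, locally Poincar\'e symmetric complexes. By (R3) and Lemma~\ref{lem:tate}, $\bar s(M)=0$.
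\end{proof}

\section{Existence of souls}\label{sec:souls}

\begin{proof}[Proof of Theorem~\ref{thm:spivak} in case {\rm(iv)}]
Here the Poincar\'e complex $M$ is orientable. Let $\LL\langle1\rangle$ be the $1$-connective cover of $\LL$. The obstruction to a topological reduction of the Spivak fibration is a class $t(M)\in H_{m-1}(M;\LL\langle1\rangle)$. Its image in $H_{m-1}(M;\LL)$ is the image of $\bar s(M)$ \cite[Sections 16 and 17]{Ranicki}, which is zero by Theorem~\ref{thm:tso}. So it suffices to show that the map
\[
H_{m-1}(M;\LL\langle1\rangle)\to H_{m-1}(M;\LL)
\]
is injective.

After localization at $2$, the spectrum $\LL$ is a product of Eilenberg--Mac Lane spectra \cite{TW}, and the map is split injective. After inverting $2$, the $E^2$ terms of both Atiyah--Hirzebruch spectral sequences are torsion free, by hypothesis. The differentials vanish rationally, so both sequences collapse. The map is injective on $E^2$, and hence injective.
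\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soul}]
The main theorem of \cite{BFMW}, in the form given in its erratum, is the following. Let $X$ be a finite Poincar\'e complex of dimension $m\ge6$ whose Spivak fibration has a topological reduction. If $\bar s(X)=0$, then $X$ is homotopy equivalent to a closed homology $m$-manifold. The hypotheses hold for $X=M$ by Proposition~\ref{prop:fiber} and Theorems~\ref{thm:tso} and~\ref{thm:spivak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
By Theorem~\ref{thm:spivak}, there is a degree one normal map from a closed smooth manifold to the simply connected Poincar\'e complex $M$. Its surgery obstruction lies in $L_m(\Z)$. For odd $m$ this group is zero. For even $m$ the obstruction is removed by a connected sum with PL Milnor or Kervaire manifolds \cite{Browder}. So there is a homotopy equivalence $f\colon S\to M$ from a closed PL $m$-manifold, which is smooth if $m$ is odd.

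(a) The codimension is $k+1\ge3$. By the embedding theorem of Browder, Casson, Haefliger, Sullivan and Wall \cite[Corollary 11.3.4]{WallBook}, $f$ is homotopic to a PL embedding in the interior of $M$. Let $U$ be a regular neighborhood of the image, and let $Z$ be the closure of $M\setminus U$. By general position, $Z$ and $\partial U$ are simply connected. So is $\partial M$, by Proposition~\ref{prop:fiber}. Excision gives $H_*(Z,\partial U)=H_*(M,U)=0$. Thus $Z$ is a simply connected $h$-cobordism of dimension $n\ge8$, and hence a product. It follows that $M$ is a regular neighborhood of $S$.

(b) Now $S$ is smooth and $n\ge2m+1$, so $f$ is homotopic to a smooth embedding. Take $U$ to be a tubular neighborhood and apply the smooth $h$-cobordism theorem to $Z$.
\end{proof}

\section{Manifolds without Zoll metrics}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
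Let $X$ be a finite Poincar\'e complex of dimension $m\le5$, and let $M\subset\R^n$, $n\ge11$, be a smooth regular neighborhood of an embedded copy of $X$. Then $\partial M\to M$ has homotopy fiber $S^{n-m-1}$ and represents the Spivak fibration of $X$ \cite{WallPC}. By Proposition~\ref{prop:fiber}, a Zoll metric on $M$ would have index $k=n-m-1\ge m$.

(a) Take the simply connected complex $(S^2\vee S^3)\cup e^5$ of Gitler and Stasheff \cite{GS}, whose Spivak fibration has no vector bundle reduction. By Theorem~\ref{thm:spivak}, its neighborhood $M_1$ carries no Zoll metric.

(b) Let $p$ be an odd prime. Wall \cite[Section 5.4]{WallPC} constructed a finite oriented Poincar\'e complex $X$ of dimension $4$ with $\pi_1(X)=\Z/p$, whose universal cover satisfies $\sign\widetilde X\ne p\sign X$. The only obstruction to a vector bundle reduction of its Spivak fibration lies in $H^3(X;\F_2)\cong H_1(X;\F_2)=0$. Since $k\ge m$ is in the stable range, the neighborhood $(M_2,\partial M_2)$ is homotopy equivalent to the disk and sphere bundle pair of a vector bundle. Moreover, there is a degree one normal map $Y\to X$ from a closed smooth manifold.

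Suppose that $M_2$ has a Zoll metric. By Theorem~\ref{thm:tso}, (R1) and (R3), the surgery obstruction of $Y\to X$ is in the image of the assembly map. This map factors through $H_4(B\Z/p;\LL)$, which is rationally $L_4(\Z)$. So a nonzero multiple of the obstruction is induced from $L_4(\Z)$, and therefore
\[
\sign\widetilde Y-\sign\widetilde X=p\,(\sign Y-\sign X),
\]
where $\widetilde Y$ is the induced $p$-fold cover. Hirzebruch's signature theorem gives $\sign\widetilde Y=p\sign Y$. Hence $\sign\widetilde X=p\sign X$, a contradiction.
\end{proof}

\end{document}
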